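\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem*{CorollaryA1}{Corollary A.1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness of equilibrium states]{On uniqueness of equilibrium states for geodesic flows on manifolds without conjugate points}
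\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed $C^\infty$ manifold without conjugate points, of any dimension. Suppose that $\pi_1(M)$ is Gromov hyperbolic or, more generally, that the universal cover is quasi-convex and the geodesic flow is transitive. We prove that every H\"older potential has at most one hyperbolic equilibrium state, and that this state is Bernoulli. Thus the pressure gap alone implies uniqueness: neither continuity of Green bundles, nor visibility, nor a hyperbolic periodic orbit has to be assumed. The same argument shows that the Liouville measure is Bernoulli on the Pesin set whenever this set has positive measure. When $\pi_1(M)$ is Gromov hyperbolic, the measure of maximal entropy is unique as soon as one such measure gives positive mass to the expansive vectors.

The proofs use two facts that we establish on every closed manifold without conjugate points and for every invariant measure. Almost no ray is asymptotic to another ray with the same origin, and almost no geodesic with transverse Green bundles is parallel to another geodesic.
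\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the geodesic flow of a closed negatively curved manifold, each H\"older potential has exactly one equilibrium state \cite{BR}. The measure of maximal entropy (MME for short) and the Liouville measure are the basic examples. Under a pressure gap, uniqueness has been extended to rank one manifolds of nonpositive curvature and to those without focal points. This article deals with the weakest of the classical assumptions, the absence of conjugate points.

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$, $X$ is its universal cover, and $\Gamma\simeq\pi_1(M)$ is the deck group. A unit vector $v$ has footpoint $\pi v$ and defines a geodesic $c_v$. The geodesic flow on $SM$ or $SX$ is $\phi^tv=\dot c_v(t)$, and we put $f=\phi^1$. The letter $d$ denotes the Riemannian and Sasaki distances. We use the same symbol for a subset of $SM$ and its preimage in $SX$.

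We always assume that $M$ has \emph{no conjugate points}: no nonzero Jacobi field vanishes twice. Then distinct points $x,y\in X$ are joined by a unique geodesic segment $[x,y]$, all geodesics of $X$ are minimizing, and $d$ is smooth off the diagonal of $X\times X$. Limits of perpendicular Jacobi fields vanishing at a time $T\to\pm\infty$ define the \emph{Green bundles} $G^s$ and $G^u$. They are invariant and have dimension $n-1$.

Without focal points, the vectors at which $G^s$ and $G^u$ are transverse form an open set. The known proofs of uniqueness for H\"older potentials join orbits inside this set. Without conjugate points, the Green bundles can be discontinuous \cite{BBB} and the flat strip theorem can fail \cite{Bu2}. Even the divergence of rays with a common origin is taken as a hypothesis in \cite{CKW,Kn2}. Our purpose is to prove uniqueness without any of these properties.

\section{Statement of main results}

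A vector $v$ is \emph{expansive} if $c_v(\RR)$ is the only complete geodesic of $X$ lying in a bounded neighborhood of $c_v(\RR)$. Following the notation of \cite{MR,Wu}, put
\[
\R_0:=\{v: v\text{ is expansive}\},\qquad \R_1:=\{v:G^s(v)\cap G^u(v)=\{0\}\}.
\]
An invariant probability measure is \emph{hyperbolic} if almost everywhere all its Lyapunov exponents transverse to the flow are nonzero. Equivalently, it gives full mass to $\R_1$; see Lemma \ref{green}.

\begin{definition}
$X$ is \emph{quasi-convex} if there are $A,B>0$ such that the Hausdorff distance between any two segments $[x,y]$ and $[x',y']$ is at most $A\max\{d(x,x'),d(y,y')\}+B$. We say that $M$ satisfies \emph{condition} (Q) if $X$ is quasi-convex and the geodesic flow on $SM$ is topologically transitive.
\end{definition}

Condition (Q) holds for uniform visibility manifolds \cite{Eb}, and for rank one manifolds of nonpositive curvature \cite{Bal} or without focal points \cite{Hu}. We show in Proposition \ref{gromov} that it holds whenever $\pi_1(M)$ is Gromov hyperbolic, hence for every metric without conjugate points on a manifold that admits negative curvature.

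\subsection{Uniqueness of equilibrium states}

The \emph{pressure} of a bounded Borel function $F$ on $SM$ is
\[
P(F):=\sup\Big\{h_\mu(f)+\int F\,d\mu\Big\},
\]
the supremum being over flow-invariant probability measures. A measure attaining it is an \emph{equilibrium state}. The \emph{geometric potential}
\[
\psi^u(v):=-\frac d{dt}\Big|_{t=0}\log\big|\det (d\phi^t|_{G^u(v)})\big|
\]
is bounded and Borel, but need not be continuous.

Knieper \cite{Kn1} proved uniqueness of the MME for rank one manifolds of nonpositive curvature. Burns, Climenhaga, Fisher and Thompson \cite{BCFT} treated H\"older potentials with a pressure gap, and Chen, Kao and Park \cite{CKP} extended this to manifolds without focal points. Lima and Poletti \cite{LP} gave a symbolic proof in nonpositive curvature. Using their method, Wu \cite[Theorem C]{Wu} obtained uniqueness without conjugate points under the pressure gap and three further hypotheses: uniform visibility, continuity of the Green bundles, and the existence of a hyperbolic periodic orbit. Our main theorem needs none of the three.

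\begin{thmm}\label{main}
Let $M$ be a closed $C^\infty$ manifold without conjugate points. Suppose that $\pi_1(M)$ is Gromov hyperbolic or, more generally, that $M$ satisfies \textup{(Q)}. Let $F=\psi+q\psi^u$, where $\psi$ is H\"older continuous and $q\ge0$. Then $F$ has at most one hyperbolic equilibrium state. If it exists, this state is weakly mixing and its support is $\overline{\R_0}$. For $q=0$ it is Bernoulli.
\end{thmm}

Let $P(\R_1^c,\psi)$ be the supremum of $h_\mu(f)+\int\psi\,d\mu$ over invariant probability measures with $\mu(\R_1)=0$.

\begin{CorollaryA1}
Let $M$ be as in Theorem \ref{main} and let $\psi$ be H\"older continuous. If $P(\R_1^c,\psi)<P(\psi)$, then $\psi$ has exactly one equilibrium state. It is hyperbolic and Bernoulli.
\end{CorollaryA1}

Symbolic dynamics gives at most one equilibrium state in each homoclinic class of hyperbolic measures \cite{BCS,LMN}. To use this, one must find transverse intersections of stable and unstable manifolds. In \cite{LP,Wu} they come from continuity of the Green bundles, and for surface diffeomorphisms they come from a Sard-type theorem \cite{BCS}. Our proof allows all such intersections to be tangential. We concatenate long orbit segments of two equilibrium states in turn, at a bounded cost per transition. If the states differ, the transition times can be recovered from the resulting geodesic. The freedom to choose these times then produces too much pressure. This is related to the way divergence of a Poincar\'e series forces a gap between critical exponents in Dal'bo--Otal--Peign\'e \cite{DOP}.

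\subsection{Ergodicity of Liouville measure on the Pesin set}

Let $\nu$ be the Liouville measure. The \emph{Pesin set}, on which the exponents transverse to the flow are nonzero, agrees $\nu$-almost everywhere with $\R_1$. Ergodicity on this set is due to Pesin for visibility manifolds without focal points (see \cite[Chapter 12]{BP}), and to Ballmann--Brin \cite{BB} and Burns \cite{Bu1} in rank one. Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW} recently proved that it has full measure on nonpositively curved surfaces of higher genus.

\begin{thmm}\label{liouville}
Let $M$ be as in Theorem \ref{main}. If $\nu(\R_1)>0$, then the geodesic flow is Bernoulli, and in particular ergodic, for the normalized restriction of $\nu$ to $\R_1$.
\end{thmm}

\subsection{Measure of maximal entropy}

Climenhaga, Knieper and War \cite{CKW} proved uniqueness of the MME for surfaces of higher genus without conjugate points, and under further hypotheses in higher dimensions. Mamani and Ruggiero \cite{MR} proved it for visibility manifolds with an entropy gap for $\R_0^c$. Knieper \cite{Kn2} assumes divergence of rays and that $\pi_1(M)$ is Gromov hyperbolic and residually finite. He obtains uniqueness if no MME vanishes on $\R_0$. He also obtains it if $\R_0$ has nonempty interior and the flow is entropy expansive at a large scale. The next theorem contains these uniqueness statements.

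\begin{thmm}\label{mme}
Let $M$ be a closed $C^\infty$ manifold without conjugate points with Gromov hyperbolic fundamental group. Then the support of every MME contains $\R_0$. If some MME gives positive mass to $\R_0$, then it is the only MME. This is the case if some MME is hyperbolic, or if $\R_0$ has nonempty interior.
\end{thmm}

\subsection{Divergence of rays and generalized strips}

Let $\Div$ be the set of $v$ such that $c_v|_{[0,\infty)}$ is the only ray from $\pi v$ lying in a bounded neighborhood of $c_v([0,\infty))$ in $X$. Without focal points one has $\Div=SM$ and $\R_1\subset\R_0$. The inclusion is stated as an open problem in the general case in \cite[Section 2]{MR}. We prove that both properties hold almost everywhere, with no assumption on the geometry at infinity.

\begin{thmm}\label{ae}
Let $M$ be any closed $C^\infty$ manifold without conjugate points, and let $\mu$ be any flow-invariant probability measure on $SM$. Then $\mu(\Div)=1$ and $\mu(\R_1\setminus\R_0)=0$.
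\end{thmm}

Our results fall short of the two main open problems in the subject. We do not prove that the MME is unique for every Gromov hyperbolic fundamental group when $n\ge3$, and we do not prove ergodicity of $\nu$ on all of $SM$. We also do not treat $q<0$, or decide whether $\overline{\R_0}=SM$ in Theorem \ref{main}. Negative $q$ and full support are covered in \cite{Wu} under its stronger hypotheses.

\subsection{Organization of the paper}

Section 3 contains preliminaries and the first half of Theorem \ref{ae}. Its second half is proved in Section 4. In Section 5 we concatenate orbit segments. Theorems \ref{main} and \ref{liouville} are proved in Section 6, and Theorem \ref{mme} in Section 7.

\section{Geometric and ergodic preliminaries}

\subsection{The distance function}

The following is a two-point form of the well-known $C^{1,1}$ regularity of Busemann functions.

\begin{lemma}\label{lip}
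There is $L\ge1$ with the following property. If $d(x,y)\ge3$ and $d(x,x'),d(y,y')\le r\le1$, then the initial unit vectors of $[x,y]$ and $[x',y']$ are at distance at most $Lr$. The same holds for their final vectors.
\end{lemma}

\begin{proof}
Let $x_0=c(0)$ and $y_0=c(t)$, where $c$ is a geodesic and $t\ge1$. For all $x,y$,
\begin{align*}
d(x,y)&\ge t+2-d(c(-1),x)-d(y,c(t+1)),\\
d(x,y)&\le t-1+d(x,c(\tfrac12))+d(c(t-\tfrac12),y),
\end{align*}
with equality at $(x_0,y_0)$. By compactness of $M$, the right sides have uniformly bounded Hessians there. So the Hessian of $d$ is bounded on $\{d\ge1\}\subset X\times X$. The components of the gradient of $d$ are minus the initial vector and the final vector. The lemma follows by integration along a shortest path from $(x,y)$ to $(x',y')$.
\end{proof}

\subsection{Divergence of rays and transitivity}

\begin{proposition}\label{div}
The set $\Div$ is residual and has full measure for every $f$-invariant probability measure.
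\end{proposition}

\begin{proof}
Let $B_{\theta,R}$ be the closed set of $v$ for which some $u\in S_{\pi v}X$ satisfies $\angle(u,v)\ge\theta$ and $d(c_u(t),c_v(t))\le R$ for all $t\ge0$. The complement of $\Div$ is a countable union of such sets. By compactness there is $\kappa=\kappa(\theta)>0$ such that two unit segments meeting with exterior angle at least $\theta$ have their free ends at distance at most $2-\kappa$.

Suppose that $f^{t_i}v\in B_{\theta,R}$ for integers $t_1<\dots<t_k$. Let $c_i$ be the corresponding rays, parametrized so that $c_i(t_i)=c_v(t_i)$, and put $T=t_k+1$. For $i<j$, cutting the corner at $c_v(t_j)$ gives
\[
d(c_v(t_i),c_j(T))\le T-t_i-\kappa=d(c_v(t_i),c_i(T))-\kappa .
\]
So the points $c_i(T)$ are $\kappa$-separated in a ball of radius $R$, and $k$ is bounded in terms of $\theta$ and $R$. By Poincar\'e recurrence, $B_{\theta,R}$ is null for every $f$-invariant probability measure. In particular it is $\nu$-null, hence nowhere dense.
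\end{proof}

Since $\nu$ has full support, the flow is transitive if and only if, for all nonempty open $U,V\subset SM$, we have $\phi^tU\cap V\ne\emptyset$ for arbitrarily large $t$.

\begin{proposition}\label{gromov}
If $\Gamma$ is Gromov hyperbolic, then $M$ satisfies \textup{(Q)}.
\end{proposition}

\begin{proof}
The space $X$ is Gromov hyperbolic, so its quadrilaterals are uniformly thin and it is quasi-convex. Given $U$ and $V$, choose lifts of vectors $u\in U$ and $u'\in V$ with $u,-u'\in\Div$. Since $M$ is closed and aspherical and $n\ge2$, the group $\Gamma$ is non-elementary. Thus pairs of attracting and repelling fixed points are dense in $\partial X\times\partial X$. Taking high powers, we find $\gamma_k\in\Gamma$ with $\gamma_k\pi u'\to c_u(+\infty)$ and $\gamma_k^{-1}\pi u\to c_{u'}(-\infty)$.

Every limit of the segments $[\pi u,\gamma_k\pi u']$ is a ray from $\pi u$ asymptotic to $c_u$. So their initial vectors tend to $u$. Likewise their final vectors tend to $u'$ in $SM$.
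\end{proof}

\subsection{Green bundles, Lyapunov exponents and pressure}

Let $\N(v)\subset T_vSM$ be the orthogonal complement of the flow direction. This bundle is invariant and symplectic. At an Oseledets regular vector, split it as $E^s\oplus E^c\oplus E^u$ according to the signs of the exponents. By \cite{FM},
\begin{equation}\label{fm}
E^s\subset G^s\subset E^s\oplus E^c,\qquad E^u\subset G^u\subset E^u\oplus E^c .
\end{equation}
The next lemma is known (cf.\ Arnaud \cite{Ar}). We include the proof to show that no continuity is involved.

\begin{lemma}\label{green}
For every flow-invariant probability measure and almost every $v$, we have $v\in\R_1$ if and only if $E^c(v)=\{0\}$.
\end{lemma}

\begin{proof}
If $E^c(v)=\{0\}$, then $v\in\R_1$ by \eqref{fm}. Conversely, let $\mu$ be ergodic with $\mu(\R_1)=1$. The Green bundles are the graphs of bounded symmetric solutions $U^u\ge U^s$ of the Riccati equation. Let $\delta(v)$ be the least eigenvalue of $\Delta=U^u-U^s$; it is positive almost everywhere. For an unstable Jacobi field $Y$ we have $Y'=U^uY$, and the Riccati equation gives
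\[
\langle\Delta Y,Y\rangle'=|\Delta Y|^2\ge\delta(\phi^tv)\langle\Delta Y,Y\rangle .
\]
So all $n-1$ exponents on $G^u$ are at least $\frac12\int\delta\,d\mu>0$. The remaining exponents on $\N$ are their negatives.
\end{proof}

For $t\ge0$ put
\[
J(v,t):=\big|\det(d\phi^t|_{G^u(v)})\big|,\qquad D(v,t):=\big\|\textstyle\bigwedge^{n-1}(d\phi^t|_{\N(v)})\big\| .
\]
Then $\log J(v,t)=-\int_0^t\psi^u(\phi^sv)\,ds$. The function $D$ is continuous and submultiplicative along orbits, and $|\log D(v,t)|\le c_0t$ for a constant $c_0$. By \eqref{fm}, $-\int\psi^u d\mu$ is the integral of the sum of the positive exponents. Hence, for flow-invariant $\mu$ and $T>0$,
\begin{equation}\label{subadd}
-\int\psi^u\,d\mu\le\frac1T\int\log D(v,T)\,d\mu(v).
\end{equation}

Fix $F=\psi+q\psi^u$ as in Theorem \ref{main}. Subtracting a constant from $\psi$, we assume from now on that $P(F)=0$. Put $\bar F=\int_0^1F\circ\phi^t\,dt$. Averaging an $f$-invariant measure along the flow does not change its entropy. Therefore $h_\mu(f)+\int\bar F\,d\mu\le0$ for every $f$-invariant probability measure $\mu$. If equality holds, we call $\mu$ an \emph{$f$-equilibrium state}.

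For a segment $[x,y]$ with initial vector $u$ and length $t$, define
\[
\Phi(x,y):=\int_0^t\psi(\phi^su)\,ds-q\log D(u,t).
\]

\begin{lemma}\label{pressure}
For $p\in X$ and $K\ge1$ there is $C>0$ with the following property. Let $k\ge1$ and $\mathcal S\subset\Gamma$. Suppose that each segment $[p,\gamma p]$, $\gamma\in\mathcal S$, is cut into $k$ pieces of length at most $K$. Let $\Phi_\gamma$ be the sum of $\Phi$ over these pieces. Then $\sum_{\gamma\in\mathcal S}e^{\Phi_\gamma}\le Ce^k$.
\end{lemma}

\begin{proof}
Fix $T\ge K$ with $4qc_0K^2/T\le\frac12$. The function $F_T=\psi-\frac qT\log D(\cdot,T)$ is continuous, and $P(F_T)\le0$ by \eqref{subadd}. Let $u_\gamma$ and $t_\gamma$ be the initial vector and the length of $[p,\gamma p]$. If $\rho$ is less than a quarter of the injectivity radius, the vectors $u_\gamma$ with $t\le t_\gamma<t+\rho$ are $(t,\rho)$-separated in $SM$. By the variational principle,
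\begin{equation}\label{series}
\sum_{\gamma\ne\mathrm{id}}\exp\Big(\int_0^{t_\gamma}F_T(\phi^tu_\gamma)\,dt-\frac{t_\gamma}{2K}\Big)<\infty .
\end{equation}

For $\gamma\in\mathcal S$, let $\theta$ be the function on $[0,t_\gamma]$ that is constant on each piece, with integral over the piece equal to the value of $\log D$ on it. Then $|\theta|\le c_0$. Submultiplicativity gives
\[
\log D(\phi^tu_\gamma,T)\le\int_t^{t+T}\theta+4c_0K\qquad(0\le t\le t_\gamma-T).
\]
Integrating in $t$, and using $q\ge0$ and $t_\gamma\le kK$, we obtain
\[
\Phi_\gamma\le\int_0^{t_\gamma}F_T(\phi^tu_\gamma)\,dt+\frac k2+3qc_0T .
\]
Since $t_\gamma/2K\le k/2$, the lemma follows from \eqref{series}.
\end{proof}

\section{Expansivity of hyperbolic measures}

Condition (Q) is not used in this section.

\subsection{Geodesics with nearby endpoints}

Let $\Pi^s$ and $\Pi^u$ be the projections of $\N=(E^s\oplus E^c)\oplus E^u$ onto the two summands. A \emph{Pesin block} is a compact set $\Lambda\subset SM$ of Oseledets regular vectors with $E^c=\{0\}$, for which there are $\lambda,C_0>0$ such that
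\begin{equation}\label{pesin}
\begin{aligned}
\|df^k\Pi^s(f^iv)\|+\|df^{-k}\Pi^u(f^iv)\|&\le C_0e^{\lambda|i|/4}e^{-\lambda k},\\
D(f^iv,k)&\le C_0e^{\lambda|i|/4}J(f^iv,k)
\end{aligned}
\end{equation}
for all $v\in\Lambda$, $i\in\ZZ$ and $k\ge0$. Given finitely many hyperbolic $f$-ergodic measures, there are Pesin blocks of measure arbitrarily close to $1$ for all of them. This follows from the Oseledets theorem \cite{BP}, applied to $df|_\N$ and to its $(n-1)$-th exterior power. The top exponent of the latter is simple, with Oseledets line $\bigwedge^{n-1}E^u=\bigwedge^{n-1}G^u$.

The next lemma is a boundary value version of the shadowing estimates of Pesin theory.

\begin{lemma}\label{shadow}
Let $\Lambda$ be a Pesin block. There are $C_1\ge1$ and $0<r_0\le1/C_1$ depending on $\Lambda$, and $C_2$ depending also on $F$, with the following property. Let $\ell\ge3$ and $v,f^\ell v\in\Lambda$. Suppose that $d(x,c_v(0))\le r$ and $d(y,c_v(\ell))\le r$, where $r\le r_0$. Then the geodesic through $x$ and $y$ has a parametrization $c$ such that $x=c(s)$, $y=c(\ell+s')$ with $|s|,|s'|\le C_1r$, and
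\begin{gather}
d(\dot c(t),\phi^tv)\le C_1re^{-\lambda\min(t,\ell-t)/2}\qquad(0\le t\le\ell),\label{close}\\
\Phi(x,y)\ge\int_0^\ell F(\phi^tv)\,dt-C_2.\label{bowen}
\end{gather}
\end{lemma}

\begin{proof}
Constants denoted by $C$ depend only on $M$ and $\Lambda$. Let $\Sigma_j$ be the image of a small ball in $\N(f^jv)$, of fixed radius, under the Sasaki exponential map. We use $\N(f^jv)$ as coordinates on it. The Poincar\'e map from $\Sigma_j$ to $\Sigma_{j+1}$ is $z\mapsto df\,z+O(|z|^2)$ and its transit time is $1+O(|z|)$, uniformly in $j$ and $v$. An orbit in $SX$ crosses each $\Sigma_j$ at most once, because geodesics are minimizing.

Move the endpoints along geodesics from $(c_v(0),c_v(\ell))$ to $(x,y)$. During this deformation, let $z_j$ be the crossing of $\Sigma_j$ by the orbit of the geodesic joining them. At the start, all $z_j$ vanish. By Lemma \ref{lip}, $|z_0|+|z_\ell|\le Cr$ throughout. As long as all $z_j$ exist and are small, put $e_i=z_i-df\,z_{i-1}$. Then $|e_i|\le C|z_{i-1}|^2$ and
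\begin{equation}\label{duhamel}
z_j=df^j\Pi^sz_0+df^{j-\ell}\Pi^uz_\ell+\sum_{i=1}^jdf^{j-i}\Pi^se_i-\sum_{i=j+1}^\ell df^{j-i}\Pi^ue_i .
\end{equation}
Let $b_j=\min(j,\ell-j)$ and $\zeta=\max_je^{\lambda b_j/2}|z_j|$. Both $v$ and $f^\ell v$ lie in $\Lambda$, so \eqref{pesin} holds with $b_i$ in place of $|i|$. Since $b_j\le b_i+|j-i|$, equation \eqref{duhamel} gives
\[
\zeta\le Cr+C\zeta^2 .
\]
For small $r_0$, the bound $\zeta\le3Cr$ therefore implies $\zeta\le2Cr$. By continuity, all $z_j$ exist and $\zeta\le2Cr$ during the whole deformation.

Parametrize the final geodesic so that it crosses $\Sigma_{\lfloor\ell/2\rfloor}$ at time $\lfloor\ell/2\rfloor$. Summing the errors in the transit times, we see that it crosses $\Sigma_j$ at time $j+O(re^{-\lambda b_j/2})$. This proves \eqref{close} and the bounds on $s$ and $s'$.

Identify $\N(\dot c(j))$ with $\N(f^jv)$ by isometries close to parallel transport. The $(n-1)$-th exterior powers of $df$ at $\dot c(j)$ and $f^jv$ then differ by $O(e^{-\lambda b_j/2})$. Put $a_k=D(\dot c(0),k)/J(v,k)$. Telescoping the difference of the two products and using \eqref{pesin}, we get
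\[
a_k\le C_0+C\sum_{i<k}e^{-\lambda b_i/4}a_i\qquad(k\le\ell).
\]
Gronwall's inequality gives $D(\dot c(0),\ell)\le CJ(v,\ell)$. Since $\psi$ is H\"older, \eqref{close} shows that its integrals along the two orbits differ by a bounded amount. As $q\ge0$ and $|s|,|s'|\le1$, this proves \eqref{bowen}.
\end{proof}

\begin{corollary}\label{same}
Suppose that a complete geodesic $c$ passes within $r_0$ of $c_v(j)$ for a set of integers $j$ with $f^jv\in\Lambda$ that is unbounded above and below. Then $c(\RR)=c_v(\RR)$.
\end{corollary}

\begin{proof}
Apply \eqref{close} between such times $j\to-\infty$ and $j'\to+\infty$. It shows that $v$ is a limit of vectors tangent to $c$, hence tangent to $c$.
\end{proof}

\begin{lemma}\label{subexp}
Let $\mu$ be any $f$-ergodic probability measure and let $\alpha>0$. For almost every $v$ and all large $m$ the following holds. If $d(x,c_v(0))$ and $d(y,c_v(m))$ are at most $e^{-4\alpha m}$, then the initial vector $u$ of $[x,y]$ satisfies $d(\phi^tu,\phi^tv)\le e^{-\alpha m}$ for $0\le t\le m$.
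\end{lemma}

\begin{proof}
Use the same deformation with $\ell=m$ and $\zeta=\max_j|z_j|$. By the Oseledets theorem, for large $m$ all operators in \eqref{duhamel} have norm at most $e^{\alpha m}$. Hence $\zeta\le Ce^{\alpha m}(e^{-4\alpha m}+m\zeta^2)$, and continuity gives $\zeta\le2Ce^{-3\alpha m}$. The total error in the transit times is $O(m\zeta)$.
\end{proof}

\subsection{Displacement functions}

For $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ put
\[
d_\gamma(x):=d(x,\gamma x),\qquad \mathcal L_\gamma(x):=\bigcup_{j\in\ZZ}\gamma^j[x,\gamma x].
\]
By the triangle inequality, $d_\gamma\le d_\gamma(x)$ on the broken geodesic $\mathcal L_\gamma(x)$. The limit $|\gamma|:=\lim_j d(x,\gamma^jx)/j$ does not depend on $x$, and $d(x,\gamma^jx)\ge|j||\gamma|$ by subadditivity. The following facts underlie the work of Croke--Schroeder \cite{CS} and Ivanov--Kapovitch \cite{IK}.

\begin{lemma}\label{connected}
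The function $d_\gamma$ attains its minimum $|\gamma|>0$, and $\{d_\gamma<a\}$ is connected for every $a>|\gamma|$.
\end{lemma}

\begin{proof}
At a critical point $x$, the curve $\mathcal L_\gamma(x)$ has no corners. It is then minimizing, so $d_\gamma(x)=|\gamma|$. Suppose that $d_\gamma(x_k)\to b$ and $\nabla d_\gamma(x_k)\to0$. Choose $g_k\in\Gamma$ so that $g_kx_k$ is bounded. Along a subsequence, $g_k\gamma g_k^{-1}$ is constant and $g_kx_k$ converges to a critical point of its displacement function. Thus $b=|\gamma|$, and this value is attained.

It follows that $|\nabla d_\gamma|$ is bounded below on $\{a\le d_\gamma\le a'\}$ whenever $a>|\gamma|$. So the negative gradient flow carries every compact path into $\{d_\gamma<a\}$, and it keeps points of that set inside it.
\end{proof}

\begin{lemma}\label{recurrent}
Let $\Lambda$ be a Pesin block, and let $v\in\Lambda$ return to $\Lambda$ infinitely often under $f$ and $f^{-1}$. Let $w\in SX$. Suppose that there are $\ell_k\to\infty$ and $\gamma_k\in\Gamma$ with
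\[
f^{\ell_k}v\in\Lambda,\qquad\gamma_k^{-1}f^{\ell_k}v\to v,\qquad\gamma_k^{-1}f^{\ell_k}w\to w .
\]
Then $c_w$ passes through $p:=\pi v$.
\end{lemma}

\begin{proof}
Both $d_{\gamma_k}(p)$ and $d_{\gamma_k}(\pi w)$ equal $\ell_k+o(1)$. Choose $\e_k\to0$ so that the connected set $\Omega_k=\{d_{\gamma_k}<\ell_k+\e_k\}$ contains $p$ and $\pi w$. Fix $0<r\le r_0/3$.

\textbf{Step 1.} \emph{If $x_k\in\Omega_k\cap\bar B(p,2r)$ and $x_k\to x$, then $x$ lies on $c_v$, and $[\gamma_k^{-1}x_k,x_k]\cup[x_k,\gamma_kx_k]$ converges to $c_v(\RR)$.}

Let $c_k$ be the geodesic through $x_k=c_k(s_k)$ and $\gamma_kx_k=c_k(\ell_k+s_k')$, parametrized as in Lemma \ref{shadow}. Along a subsequence, $s_k\to s$, $s_k'\to s'$, $c_k\to c^+$ and $\gamma_k^{-1}c_k(\ell_k+\cdot)\to c^-$. Then $c^-(s')=x=c^+(s)$, and $s'\le s$ because $x_k\in\Omega_k$. By \eqref{close}, $d(c^\pm(t),c_v(t))\to0$ as $t\to\pm\infty$.

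The path formed by $c^-|_{[-t,s']}$ and $c^+|_{[s,t]}$ has length at most $2t$, and its ends are at distance $2t-o(1)$. So it has no corner at $x$. Thus $c^-$ and $c^+$ trace the same geodesic, which is $c_v$ by Corollary \ref{same}.

\textbf{Step 2.} \emph{For large $k$ and every $x\in\Omega_k$, the curve $\mathcal L_{\gamma_k}(x)$ meets $\bar B(p,r)$.}

We claim that, for large $k$, such a curve meeting $\bar B(p,r)$ also meets $B(p,r/2)$. Consider a sequence of counterexamples. If infinitely many have a vertex in $\bar B(p,2r)$, Step 1 gives a contradiction. Otherwise, all but finitely many contain a geodesic segment in $\bar B(p,2r)$ that meets $\bar B(p,r)$ and has both ends on $\partial B(p,2r)$. The points of this segment lie in $\Omega_k$. By Step 1 any limit segment lies in $c_v$. It is therefore $c_v([-2r,2r])$, which contains $p$. This is again a contradiction.

By the claim, the set of $x\in\Omega_k$ for which $\mathcal L_{\gamma_k}(x)$ meets $\bar B(p,r)$ is open. It is closed in $\Omega_k$ because $|\gamma_k|>0$, and it contains $p$. So it is all of $\Omega_k$.

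\textbf{Step 3.} Apply Step 2 to a minimum point of $d_{\gamma_k}$. This gives $|\gamma_k|\ge d_{\gamma_k}(p)-2r\ge\ell_k-1$. Next apply it to $\pi w$: the segment $[\pi w,\gamma_k\pi w]$ passes within $r$ of some $\gamma_k^jp$. Hence
\[
(|j|+|j-1|)(\ell_k-1)\le d(p,\gamma_k^jp)+d(\gamma_k^jp,\gamma_kp)\le\ell_k+O(1),
\]
so $j\in\{0,1\}$ for large $k$. Thus $[\gamma_k^{-1}\pi w,\pi w]\cup[\pi w,\gamma_k\pi w]$ meets $\bar B(p,r)$. By Lemma \ref{lip} these curves converge to $c_w(\RR)$. Now let $r\to0$.
\end{proof}

\subsection{Parallel geodesics}

Let $\mathcal P_R$ be the space of pairs $(v,w)\in SX\times SX$ with $d(c_v(t),c_w(t))\le R$ for all $t$, modulo $\Gamma$. It is compact and invariant under $f\times f$. Let $\mathcal P_R^0$ be the closed subset where $w$ lies on the orbit of $v$. Since geodesics are minimizing, $v\notin\R_0$ if and only if $(v,w)\in\mathcal P_R\setminus\mathcal P_R^0$ for some $w$ and $R$. In particular $\R_0$ is a $G_\delta$ set.

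\begin{proposition}\label{expansive}
Every hyperbolic $f$-ergodic probability measure $\mu$ satisfies $\mu(\R_0)=1$.
\end{proposition}

\begin{proof}
Let $\hat\mu$ be an invariant probability measure on $\mathcal P_R$ with first marginal $\mu$. Apply Poincar\'e recurrence to the sets $\{v\in\Lambda\}$, for a sequence of Pesin blocks exhausting $\mu$. It shows that almost every pair satisfies the hypotheses of Lemma \ref{recurrent}, so $c_w$ passes through $\pi v$. Since $v\in\Div$ almost surely, $\hat\mu(\mathcal P_R^0)=1$.

Fix a Pesin block $\Lambda$ with $\mu(\Lambda)>0$. Almost every $v$ is generic for $\mu$ and visits $\Lambda$ with frequency $\mu(\Lambda)$, under both $f$ and $f^{-1}$. Take such a $v$ and any pair $(v,w)\in\mathcal P_R$. Every limit of its forward or backward empirical measures is carried by $\mathcal P_R^0$. So the integers $j$ with $d(c_v(j),c_w(\RR))>r_0$ have density zero in both directions. Corollary \ref{same} gives $(v,w)\in\mathcal P_R^0$.
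\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
The first assertion is contained in Proposition \ref{div}. The second follows from Lemma \ref{green} and Proposition \ref{expansive}, by ergodic decomposition under $f$.
\end{proof}

\section{Concatenation of orbit segments}

In Sections 5 and 6 we assume (Q). Fix $Q$ such that segments whose corresponding endpoints are within distance $1$ are at Hausdorff distance at most $Q$. An oriented segment \emph{passes $\e$-close to $v$} if one of its velocity vectors is at distance less than $\e$ from $v$.

\subsection{Neighborhood of an expansive vector}

We need a version of Ballmann's lemma \cite{Bal}; compare \cite[Section 7.2]{Wu}.

\begin{lemma}\label{gate}
For $v\in\R_0$ and $\e>0$ there is $0<\eta\le\e$ with the following property. If $u,u'\in B(v,\eta)$, $s,t\ge0$ and $s+t\ge6$, then $[c_u(-s),c_{u'}(t)]$ passes $\e$-close to $v$.
\end{lemma}

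\begin{proof}
One of $s,t$ is at least $3$. By Lemma \ref{lip} it is therefore enough to show, for each $\e<\frac12$, that the segment meets $B(\pi v,\e)$ when $\eta$ is small. Suppose this fails for $u_k,u_k'\to v$ and times $s_k,t_k$. Decreasing the times continuously, we may assume that the distance from the segment to $\pi v$ is exactly $\e$, and is attained at $z_k$.

If $t_k$ were bounded along a subsequence, then $d(c_{u_k'}(t_k),c_{u_k}(t_k))\to0$. By Lemma \ref{lip}, or by continuity if $s_k$ is also bounded, the segments would pass arbitrarily near $\pi v$. So $t_k\to\infty$, and likewise $s_k\to\infty$.

The parts of the segment before and after $z_k$ lie within $Q$ of $c_{u_k}$ and $c_{u_k'}$ respectively. Any limit is thus a complete geodesic lying within $Q$ of $c_v$ and missing $\pi v$. This contradicts $v\in\R_0$.
\end{proof}

\subsection{Transitivity of the time-one map}

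The proof below uses the classical link between cross ratios and mixing; cf.\ \cite{Bab}.

\begin{lemma}\label{timeone}
Suppose that $\R_0\ne\emptyset$. For all nonempty open $U,V\subset SM$ there are arbitrarily large integers $k$ with $f^kU\cap V\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the residual set of vectors whose forward and backward flow orbits are dense. Fix $u_0\in\mathcal T$ and put $\TT=\RR/\ZZ$. Let $\Omega\subset SM\times\TT$ be the set of limit points of $(\phi^tu_0,t)$ as $t\to+\infty$. It is closed and invariant under $(u,a)\mapsto(\phi^tu,a+t)$, and all its fibers $\Omega_u\subset\TT$ are nonempty.

If $a\in H_0:=\Omega_{u_0}$, translation by $a$ maps $\Omega$ into itself. So $H_0$ is a closed subsemigroup of $\TT$, hence a subgroup, and each fiber is a union of cosets. For $u\in\mathcal T$, flowing $u$ towards $u_0$ shows that a translate of $\Omega_u$ lies in $H_0$. Thus $\Omega_u$ is a single coset $\Theta(u)\in\TT/H_0$. If $H_0=\TT$, then $\Omega=SM\times\TT$. Every vector is then a limit point of the sequence $f^ku_0$, and the lemma follows.

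Suppose instead that $H_0$ is finite. As $\Omega$ is closed, for $u,u'\in\mathcal T$ we have
\begin{equation}\label{phase}
w_k\to u,\quad\phi^{t_k}w_k\to u'\quad\Longrightarrow\quad t_k\to\Theta(u')-\Theta(u)\ \text{ in }\TT/H_0 .
\end{equation}
Take $v\in\R_0$ and $\e<1/(16|H_0|)$, and let $\eta$ be given by Lemma \ref{gate}. Choose $u_1,u_2\in B(v,\eta)\cap\mathcal T$ with $\pm u_1,\pm u_2\in\Div$ and
\[
\kappa:=4-d(c_{u_1}(-1),c_{u_2}(1))-d(c_{u_2}(-1),c_{u_1}(1))>0 .
\]
This is possible because the inequality is an open condition, satisfied by any two distinct vectors with the same footpoint.

Let $a_i,b_i\to\infty$ along sequences for which $\phi^{-a_i}u_i$ and $\phi^{b_i}u_i$ tend to $u_i$ in $SM$. Let $d_{ij}$ be the length of $\sigma_{ij}=[c_{u_i}(-a_i),c_{u_j}(b_j)]$. This segment meets $B(\pi v,\e)$, so $d_{ij}\ge a_i+b_j-4\e$. Together with the triangle inequality, this gives
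\begin{equation}\label{cross}
\kappa\le d_{11}+d_{22}-d_{12}-d_{21}\le8\e .
\end{equation}
By quasi-convexity, $\sigma_{ij}$ stays within $Q$ of $c_{u_i}([-a_i,0])$ until it reaches $B(\pi v,\e)$. Since $u_i\in\Div$, its initial vector tends to $u_i$ in $SM$. Likewise its final vector tends to $u_j$. By \eqref{phase}, the middle term of \eqref{cross} tends to $0$ in $\TT/H_0$. This contradicts \eqref{cross}.
\end{proof}

\subsection{Bridges and chains}

\begin{lemma}\label{bridge}
Let $w_0,\dots,w_m\in\R_0\subset SX$ and $0<\e<\frac12$. There are $\eta>0$ and $\Gamma$-translates $\tilde w_j$ of the $w_j$, with $\tilde w_0=w_0$, such that:
\begin{enumerate}
\item each distance $d(\pi\tilde w_{j-1},\pi\tilde w_j)$ is within $\e$ of an integer $\ge10$;
\item if $u\in B(\tilde w_0,\eta)$, $u'\in B(\tilde w_m,\eta)$, $s,t\ge0$ and $s+t\ge6$, then $[c_u(-s),c_{u'}(t)]$ passes $\e$-close to $\tilde w_0,\dots,\tilde w_m$, in this order.
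\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is Lemma \ref{gate}. For the inductive step, make the following choices in order.
\begin{itemize}
\item Let $\eta_1\le\e$ be given by Lemma \ref{gate} for $w_m$ and $\e$.
\item Apply the inductive hypothesis to $w_0,\dots,w_{m-1}$ and $\e'=\eta_1/4L$. This gives $\tilde w_0,\dots,\tilde w_{m-1}$ and $\eta'\le\e'$.
\item Let $\eta\le\e''$ be given by Lemma \ref{gate} for $w_m$ and $\e''=\eta'/4L$.
\item By Lemma \ref{timeone}, choose $u_*\in B(\tilde w_{m-1},\eta)$, an integer $k\ge10$ and a translate $\tilde w_m$ with $f^ku_*\in B(\tilde w_m,\eta)$.
\end{itemize}
Then (1) holds. Let $x=c_u(-s)$ and $y=c_{u'}(t)$. The segment $[\pi u_*,y]$ passes $\e''$-close to $\tilde w_m$. So its length is at least $9$, and by Lemma \ref{lip} its initial vector is within $2L\e''+\eta<\eta'$ of $\tilde w_{m-1}$. By the inductive hypothesis, $[x,y]$ passes $\e'$-close to $\tilde w_0,\dots,\tilde w_{m-1}$ in order.

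Let $z$ be the point of the last of these passages. By Lemma \ref{lip}, the final vector of $[z,\pi f^ku_*]$ is within $2L\e'+\eta<\eta_1$ of $\tilde w_m$. Hence $[z,y]$ passes $\e$-close to $\tilde w_m$.
\end{proof}

We call $(\tilde w_0,\dots,\tilde w_m)$ an \emph{$\e$-bridge} from $w_0$ to $w_m$. Its \emph{label} is the element $\tau\in\Gamma$ with $\tilde w_m=\tau w_m$.

Let $A\subset SX$ be a compact subset of a ball $\bar B(v_0,\rho)$, where $\rho$ is less than $\frac14$ and less than half the injectivity radius. Put $p=\pi v_0$. An \emph{$A$-segment} is a pair $(v,\ell)$ with $v\in A$, $\ell\ge0$ an integer, and $f^\ell v\in\gamma A$ for some $\gamma\in\Gamma$. We call $\gamma$ its \emph{label}. The label determines the length, because $\ell=\ell(\gamma)$ is the integer nearest to $d(p,\gamma p)$. For a label $\gamma$ and a set $\G$ of labels, put
\[
W(\gamma):=\sup\Big\{\int_0^\ell F(\phi^tv)\,dt:(v,\ell)\text{ has label }\gamma\Big\},\qquad Z(\G):=\sum_{\gamma\in\G}e^{W(\gamma)} .
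\]
Write $Z_\ell(A)$ for this sum over all labels of length $\ell$.

Now take two such sets $A_i\subset\bar B(v_i,\rho)$, and put $p_i=\pi v_i$. We allow $v_1=v_2$. Fix a bridge from $v_1$ to $v_2$ with label $\tau_1$, and one from $v_2$ to $v_1$ with label $\tau_2$. A \emph{chain} is a sequence $\gamma_1,\dots,\gamma_k$, where $\gamma_j$ is the label of an $A_{i_j}$-segment and the \emph{types} $i_j\in\{1,2\}$ alternate. Its partial products and \emph{vertices} are
\[
g_0=\mathrm{id},\quad g_j=g_{j-1}\gamma_j\tau_{i_j},\qquad z_{2j}=g_jp_{i_{j+1}},\quad z_{2j-1}=g_{j-1}\gamma_jp_{i_j} .
\]
Thus a translate of an $A_{i_j}$-segment runs from $\bar B(z_{2j-2},\rho)$ to $\bar B(z_{2j-1},\rho)$, and a translate of a bridge runs from $z_{2j-1}$ to $z_{2j}$.

\begin{proposition}\label{chain}
Let $\Lambda$ be a Pesin block and $v_1,v_2\in\Lambda\cap\R_0$. Let $\e$ be sufficiently small in terms of $\Lambda$, and fix two $\e$-bridges as above. There are $\rho,\ell_0>0$ such that the following holds whenever $A_i\subset\Lambda\cap\bar B(v_i,\rho)$.

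For each chain with all $\ell(\gamma_j)\ge\ell_0$, the segment $\sigma=[z_0,z_{2k}]$ passes $\e$-close to the vectors of each translated bridge, in order. Moreover, there are times $0=t_0<t_1<\dots<t_{2k}=d(z_0,z_{2k})$ with $d(\sigma(t_j),z_j)<\e$.
\end{proposition}

\begin{proof}
Assume $2\e\le r_0$, and let $\eta$ be valid for both bridges. Choose $\rho\le\e$ and $\ell_0\ge10$ so that
\[
L\max\{\rho,C_1e^{-\lambda\ell_0/4}\}+\rho<\eta .
\]
Suppose that a geodesic starts at $z_{2j-2}$ and meets $B(z_{2j-1},\e)$. By \eqref{close}, it passes within $C_1e^{-\lambda\ell_0/4}$ of the midpoint of the translated $A_{i_j}$-segment. By Lemma \ref{lip}, its initial vector is within $\eta$ of the translate of $v_{i_j}$ at $z_{2j-2}$. The symmetric statement holds for the final vector of a geodesic that meets $B(z_{2j-2},\e)$ and ends at $z_{2j-1}$.

We prove by induction on $b-a\ge2$ that $[z_a,z_b]$ passes $\e$-close, in order, to the vectors of each bridge from $z_i$ to $z_{i+1}$ with $a\le i<b$. If $i+1<b$, then $[z_{i+1},z_b]$ meets $B(z_{i+2},\e)$. This is trivial for $b=i+2$, and otherwise it follows from the inductive hypothesis. So the initial vector of $[z_{i+1},z_b]$ is within $\eta$ of the last vector of the bridge. Similarly, if $a<i$, the final vector of $[z_a,z_i]$ is within $\eta$ of the first vector of the bridge. Lemma \ref{bridge}(2) now applies to $[z_a,z_b]$, with $s=0$ if $a=i$ and $t=0$ if $b=i+1$.

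Taking $a=0$ and $b=2k$, we obtain times $t_j$ with $t_{2j-1}<t_{2j}$. For $0<j<k$, the vector $\dot\sigma(t_{2j})$ and the initial vector of $[\sigma(t_{2j}),\sigma(t_{2j+1})]$ are equal or opposite. By Lemma \ref{lip}, both are within $3L\e$ of the last vector of the $j$-th bridge. For small $\e$ they are therefore equal, and $t_{2j}<t_{2j+1}$.
\end{proof}

In particular, Lemma \ref{shadow} applies with $r=2\e$ to each piece $\sigma|_{[t_{2j-2},t_{2j-1}]}$ and to the translate of \emph{every} $A_{i_j}$-segment with label $\gamma_j$.

\section{Uniqueness of equilibrium states}

\subsection{Upper bound for partition sums}

Let $\G_i$ be a finite set of labels of $A_i$-segments of length at least $\ell_0$. We call $(\G_1,\G_2)$ \emph{$K_0$-readable} if the following holds. Whenever two chains with entries from these sets have the same initial type, the same number $k$ of entries and the same product $g_k$, the lengths of their first entries differ by at most $K_0$. For $k=1$ this is automatic.

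\begin{proposition}\label{upper}
In the setting of Proposition \ref{chain}, there is $C_3$ such that every $K_0$-readable pair satisfies
\[
Z(\G_1)Z(\G_2)\le C_3(K_0+1)^2 .
\]
The constant $C_3$ is independent of $\G_1$, $\G_2$ and $K_0$.
\end{proposition}

\begin{proof}
Consider chains with $2k$ entries and initial type $1$. Their product $g$ determines $\sigma=[p_1,gp_1]$. The point $\gamma_1p_1$ lies within $1$ of $\sigma(\ell(\gamma_1))$, and $\ell(\gamma_1)$ is determined up to $K_0$. So there are at most $C(K_0+1)$ possibilities for $\gamma_1$, where $C$ depends only on $M$. Remove $\gamma_1\tau_1$ and repeat. This shows that each $g$ comes from at most $(C(K_0+1))^{2k}$ chains.

The times $t_j$ cut $\sigma$ into $4k$ pieces, whose lengths are bounded independently of $k$. By \eqref{bowen}, the piece following $\gamma_j$ has $\Phi\ge W(\gamma_j)-C_2$. On the other pieces $\Phi\ge-C'$, where $C'$ depends only on $F$ and the bridges. For each $g$, use the subdivision with the largest sum of $\Phi$. Lemma \ref{pressure} gives
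\[
\big(Z(\G_1)Z(\G_2)\big)^k\le C''\big(C(K_0+1)e^{C_2+C'}\big)^{2k}e^{4k},
\]
with $C''$ independent of $k$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{corollary}\label{bounded}
Let $\Lambda$ be a Pesin block and $v_0\in\Lambda\cap\R_0$. If $\rho$ is small and $A\subset\Lambda\cap\bar B(v_0,\rho)$ is compact, then $\sup_\ell Z_\ell(A)<\infty$.
\end{corollary}

\begin{proof}
Take $A_1=A_2=A$, and let $\G_1=\G_2$ consist of all labels of one length $\ell\ge\ell_0$. This pair is $0$-readable.
\end{proof}

\subsection{Lower bound for partition sums}

Let $\G^N(A)$ be the set of labels of $A$-segments with length in $[N/2,3N]$. The next proposition does not require hyperbolicity. We identify $A$ with its projection to $SM$.

\begin{proposition}\label{lower}
Let $\mu$ be an ergodic $f$-equilibrium state. If $\mu(A)>0$ and $\sup_\ell Z_\ell(A)<\infty$, then $Z(\G^N(A))\to\infty$ as $N\to\infty$.
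\end{proposition}

\begin{proof}
For almost every $v$, let $a(v)\ge0$ be the least integer with $f^{-a(v)}v\in A$. The orbit of $v$ from time $-a(v)$ to time $m-a(f^mv)$ lifts to an $A$-segment. Let $Y_m(v)$ be its label, and let $S_m(v)$ be the integral of $F$ along it. Then
\[
Y_{m+m'}(v)=Y_m(v)Y_{m'}(f^mv),\qquad\ell(Y_m(v))=m+a(v)-a(f^mv).
\]
The functions $\ell(Y_m)$ and $S_m$ are additive cocycles. Put $h_\mu=h_\mu(f)$. Kac's formula gives
\begin{equation}\label{kac}
\int\ell(Y_m)\,d\mu=m,\qquad\int W(Y_m)\,d\mu\ge\int S_m\,d\mu=m\int\bar F\,d\mu=-mh_\mu .
\end{equation}
Write $H$ for Shannon entropy. It is finite for $Y_m$, by \eqref{kac} and because $\Gamma$ grows at most exponentially.

\textbf{Step 1.} \emph{$H(Y_m)\ge mh_\mu$ for every $m$.}

Fix $\alpha>0$, and let $B_m(v,\delta)$ denote the Bowen balls of $f$. By the Brin--Katok theorem \cite{BK}, there are $K,\delta>0$ such that, for large $m$, the set $E_m$ of vectors satisfying the following three conditions has measure at least $1-\alpha$:
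\begin{itemize}
\item $a(v)\le K$ and $a(f^mv)\le K$;
\item $\mu(B_m(v,\delta))\le e^{-(h_\mu-\alpha)m}$;
\item the conclusion of Lemma \ref{subexp} holds for $v$ and $m$.
\end{itemize}
If $v\in E_m$ and $Y_m(v)=\gamma$, a lift of $v$ has $c_v(0)\in B(p,K+1)$ and $c_v(m)\in B(\gamma p,K+1)$. Cover each of these balls by at most $Ce^{4n\alpha m}$ sets of diameter $e^{-4\alpha m}$. By Lemma \ref{subexp}, the vectors of $E_m$ corresponding to one pair of sets lie in a single Bowen ball centered in $E_m$. Thus
\[
\mu(E_m\cap\{Y_m=\gamma\})\le C^2e^{-(h_\mu-(8n+1)\alpha)m}\qquad\text{for every }\gamma .
\]
Conditioning on $E_m$ and then letting $\alpha\to0$ gives $\lim_mH(Y_m)/m\ge h_\mu$. By the cocycle identity, $H(Y_m)$ is subadditive. So this limit is also the infimum.

\textbf{Step 2.} Choose $m$ uniformly from $\{N,\dots,2N-1\}$, choose $v$ independently with law $\mu$, and put $Y=Y_m(v)$. For any $K$, we have $|\ell(Y)-m|\le K$ except with probability at most $2\mu(a>K)$. Therefore
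\[
H(m\mid Y)\le\log2+\log(2K+1)+2\mu(a>K)\log N ,
\]
and so $H(m\mid Y)=o(\log N)$. Since $H(Y)=H(Y\mid m)+\log N-H(m\mid Y)$, Step 1 and \eqref{kac} give
\begin{equation}\label{gain}
H(Y)+\EE\,W(Y)\ge(1-o(1))\log N .
\end{equation}

\textbf{Step 3.} The probability $\beta_N$ that $Y\notin\G^N(A)$ tends to $0$. For a random variable $Y'$ in a countable set and a function $V$ on that set, one has $H(Y')+\EE\,V(Y')\le\log\sum e^V$. Apply this with $V=W$ on the event $Y\in\G^N(A)$, and with $V=W-\ell/N$ on its complement. Since $\EE\,\ell(Y)\le2N$, we obtain
\[
H(Y)+\EE\,W(Y)\le\log2+2+(1-\beta_N)\log Z(\G^N(A))+\beta_N\log\sum_{\ell\ge0}Z_\ell(A)e^{-\ell/N}.
\]
The last sum is $O(N)$. Comparison with \eqref{gain} yields $Z(\G^N(A))\ge N^{1-o(1)}$.
\end{proof}

\subsection{Uniqueness and support}

\begin{proposition}\label{unique}
There is at most one hyperbolic ergodic $f$-equilibrium state.
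\end{proposition}

\begin{proof}
Suppose that $\mu_1\ne\mu_2$ are two such states. They are mutually singular, so there are disjoint compact sets $\K_1,\K_2\subset SM$ with $\mu_i(\K_i)>0.9$. Choose a Pesin block $\Lambda$ of positive measure for both. By Egorov's theorem, there are compact sets $\Lambda_i\subset\Lambda$ with $\mu_i(\Lambda_i)>0$ on which the forward and backward frequencies of visits to $\K_i$ converge uniformly to $\mu_i(\K_i)$. By Proposition \ref{expansive}, we can choose $v_i\in\R_0$ in the support of $\mu_i|_{\Lambda_i}$.

Let $\e$ be small, as specified below. Take $\e$-bridges from $v_1$ to $v_2$ and back, with no intermediate vectors. Their lengths are within $\e$ of integers $k_1$ and $k_2$. Put $A_i=\Lambda_i\cap\bar B(v_i,\rho)$, with $\rho$ small enough for Proposition \ref{chain} and Corollary \ref{bounded}. By Proposition \ref{lower},
\[
Z(\G^N(A_1))\,Z(\G^N(A_2))\to\infty .
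\]
To contradict Proposition \ref{upper}, it suffices to show that this pair is $K_0$-readable for large $N$, with $K_0$ independent of $N$.

Uniform convergence gives $m_0$ with the following property for all large $N$. Let $(v,\ell)$ be an $A_i$-segment with $\ell\le3N$, and let $I\subset[0,\ell]$ be an interval of at least $m_0$ integers. Suppose that $I$ contains $0$, or contains $\ell$, or has at least $N/2$ elements. Then
\begin{equation}\label{freq}
\#\{j\in I:f^jv\in\K_i\}>0.8\,\#I .
\end{equation}
In the third case, this follows by writing $I$ as the difference of two initial intervals.

Take two chains as in the definition of readability, with at least two entries. By symmetry we may assume that their initial type is $1$. They define the same geodesic $\sigma$. Let $\ell\le\ell'$ be the lengths of their first entries, and suppose that $\ell'\ge\ell+k_1+m_0$. Let $(v',\ell')$ be an $A_1$-segment for the first entry of the second chain. Let $(v'',\ell'')$ be an $A_2$-segment for the second entry of the first chain. In the first chain, $|t_2-\ell-k_1|\le7\e$. Lemma \ref{shadow} therefore gives, in $SM$,
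\[
d(\dot\sigma(j),f^jv')\le C\e,\qquad d(\dot\sigma(j),f^{j-\ell-k_1}v'')\le C\e
\]
for all integers $j$ in
\[
I=[\ell+k_1,\ \min\{\ell',\ell+k_1+\ell''\}] .
\]
Here $C$ depends only on $\Lambda$, and we choose $\e$ with $2C\e<d(\K_1,\K_2)$.

The interval $I$ is an initial part of the segment of $v''$. It is either a final part of the segment of $v'$, or it has at least $\ell''\ge N/2$ elements. So \eqref{freq} applies to both segments. Hence some $j\in I$ has $f^jv'\in\K_1$ and $f^{j-\ell-k_1}v''\in\K_2$, contrary to the choice of $\e$. We may therefore take $K_0=\max\{k_1,k_2\}+m_0$.
\end{proof}

\begin{proposition}\label{support}
Let $\mu$ be a hyperbolic equilibrium state that is ergodic for $f$. Then $\supp\mu=\overline{\R_0}$.
\end{proposition}

\begin{proof}
Proposition \ref{expansive} gives $\supp\mu\subset\overline{\R_0}$. Suppose that $v_*\in\R_0\setminus\supp\mu$. Choose a Pesin block $\Lambda\subset\supp\mu$ of positive measure, and $v_1=v_2\in\R_0$ in the support of $\mu|_\Lambda$. For both transitions use an $\e$-bridge through $v_1,v_*,v_1$, and let $b$ be the distance between its ends. Put $A_1=A_2=A=\Lambda\cap\bar B(v_1,\rho)$, with $\rho$ small.

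Consider two chains with the same geodesic $\sigma$ and with first lengths $\ell\le\ell'$. By the first chain, $\sigma$ passes $\e$-close to a lift of $v_*$ before time $\ell+b+1$. By the second, $\dot\sigma$ stays within $C\e$ of $\supp\mu$ on $[0,\ell']$, where $C$ depends only on $\Lambda$. If $(C+1)\e<d(v_*,\supp\mu)$, it follows that $\ell'\le\ell+b+1$. So $(\G^N(A),\G^N(A))$ is $(b+1)$-readable for all large $N$. This contradicts Propositions \ref{upper} and \ref{lower}.
\end{proof}

\subsection{Bernoulli property and completion of the proofs}

We use two results from symbolic dynamics. A \emph{topological Markov flow} is the suspension of a countable Markov shift under a H\"older roof function bounded away from $0$ and $\infty$. Its \emph{regular set} consists of the points whose sequence repeats some symbol infinitely often in the future, and some symbol infinitely often in the past. This set carries every invariant probability measure.

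\begin{theorem}[{\cite[Theorem 2.1]{LP}}]\label{coding}
Let $\mu$ be an ergodic hyperbolic measure of a smooth nonsingular flow on a closed manifold. There is a H\"older semiconjugacy $\hat\pi$ from an irreducible topological Markov flow to this flow. It is finite-to-one on the regular set and maps that set onto a set of full $\mu$-measure.
\end{theorem}

\begin{theorem}[{\cite[Part 1]{LLS}}]\label{lls}
On an irreducible topological Markov flow, an equilibrium state of a bounded H\"older potential with finite pressure is isomorphic to a Bernoulli flow, or to the product of a Bernoulli flow and a rotational flow on a circle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gromov} we may assume (Q). Let $\mu$ be a hyperbolic equilibrium state. Almost every $f$-ergodic component of $\mu$ is a hyperbolic $f$-equilibrium state. By Proposition \ref{unique},  $\mu$ is $f$-ergodic and is the only hyperbolic equilibrium state. Its support is given by Proposition \ref{support}.

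For $\tau>0$, rescale the metric so that $\phi^\tau$ becomes the time-one map, and replace $\psi$ by $\tau\psi$. Entropies and exponents are multiplied by $\tau$, so the equilibrium states are unchanged. Hence $\mu$ is ergodic for every $\phi^\tau$, that is, weakly mixing. In particular it is not carried by a closed orbit.

Let $q=0$. By Theorem \ref{coding}, $\mu$ has an ergodic lift $\hat\mu$. Finite-to-one factor maps preserve entropy, so $\hat\mu$ is an equilibrium state of $\psi\circ\hat\pi$, with pressure $0$. By Theorem \ref{lls}, for some $\tau>0$ the ergodic components of $\hat\mu$ under the time-$\tau$ map are Bernoulli. Almost all of them project to $\mu$, since $\mu$ is $\phi^\tau$-ergodic. Factors of Bernoulli automorphisms are Bernoulli, and a flow with one Bernoulli time map is Bernoulli \cite{Or}. Thus $\mu$ is Bernoulli.
\end{proof}

\begin{proof}[Proof of Corollary A.1]
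The flow is $C^\infty$, so entropy is upper semicontinuous \cite{Ne} and equilibrium states exist. By the pressure gap, their ergodic components give full mass to $\R_1$. Apply Lemma \ref{green} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Ruelle's inequality gives $P(\psi^u)\le0$. By Pesin's entropy formula and Lemma \ref{green}, the normalized restriction of $\nu$ to $\R_1$ is a hyperbolic equilibrium state of $\psi^u$. By Theorem \ref{main} it is weakly mixing. A weakly mixing ergodic component of a smooth invariant measure, with nonzero exponents transverse to the flow, is Bernoulli \cite[Section 9]{Pe}.
\end{proof}

\section{Measure of maximal entropy}

In this section $\Gamma$ is Gromov hyperbolic and $F=-h$, where $h$ is the topological entropy. Since $F$ is constant, it is enough to follow orbit segments at a bounded distance. So we no longer assume that the $v_i$ are expansive or that the $A_i$ lie in a Pesin block. A \emph{bridge} from $v_i$ to $v_j$ with label $\tau$ now means any orbit segment from $B(v_i,\rho)$ to $\tau B(v_j,\rho)$. Arbitrarily long bridges exist by Proposition \ref{gromov}. Chains are defined as before.

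\begin{lemma}\label{coarse}
There are $R,\ell_0,\rho>0$, depending only on $M$, with the following property. Take a chain whose $A_i$-segments and bridges have length at least $\ell_0$. Let $\beta$ be the path, with jumps, that runs through their translates at unit speed. Let $\sigma$ be the geodesic from $z_0$ through $z_{2k}$. Then $d(\beta(t),\sigma(t))\le R$ on the first three pieces of $\beta$. Consequently, Proposition \ref{upper} and Corollary \ref{bounded} hold in the present setting.
\end{lemma}

\begin{proof}
In the hyperbolic space $X$ there are $\ell_0$ and $R'$ with the following property \cite[Chapter 3]{CDP}: a path that is a $(1,2)$-quasi-geodesic on every interval of length $\ell_0$ lies within $R'$ of the segment joining its ends. Choose $\rho$ so that geodesics with $2\rho$-close initial vectors stay within distance $1$ for $|t|\le\ell_0$. Then this property applies to $\beta$ and to all its subpaths.

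Apply it to subpaths containing the first two jumps. It gives $d(z_0,\beta(t))=t+O(R'+1)$ on the first three pieces. The whole path $\beta$ lies within $R'+Q$ of $\sigma$. These two facts prove the first assertion.

The count of chains with a given product in Proposition \ref{upper} now applies, with $R+1$ in place of the distance $1$. For a chain with $2k$ entries and product $g$, the triangle inequality gives
\[
-h\,d(p_1,gp_1)\ge\sum_jW(\gamma_j)-Ck,
\]
where $C$ depends only on $M$ and the bridges. This replaces \eqref{bowen}, and Lemma \ref{pressure} is applied to a subdivision into $4k$ equal pieces. The rest of the two proofs is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mme}]
By ergodic decomposition it is enough to consider ergodic MMEs. An ergodic flow has an ergodic time-$t$ map for all but countably many $t$. After rescaling, we may thus assume that the one or two measures under consideration are $f$-ergodic.

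\textbf{Support.} Let $\mu$ be an ergodic MME, and suppose that $v_*\in\R_0\setminus\supp\mu$. By compactness and expansivity, there is $T$ such that no $w\in\supp\mu$ has a lift with
\[
d(c_w(t),c_{v_*}(t))\le2R+1\qquad\text{for }|t|\le T .
\]
Take $v_1=v_2\in\supp\mu$ and $A_1=A_2=A=\supp\mu\cap\bar B(v_1,\rho)$. As bridge, take a piece of a dense orbit, of length $b$, part of which follows a translate of $c_{v_*}|_{[-T,T]}$ within distance $1$.

Suppose that two chains with the same geodesic have first lengths $\ell$ and $\ell'\ge\ell+b$. By Lemma \ref{coarse}, the first $A$-segment of the second chain follows the whole first bridge of the other chain within $2R$. This contradicts the choice of $T$. So $(\G^N(A),\G^N(A))$ is $b$-readable for large $N$, contrary to Lemma \ref{coarse} and Proposition \ref{lower}. Hence $\R_0\subset\supp\mu$.

\textbf{Uniqueness.} Let $\mu_1\ne\mu_2$ be ergodic MMEs with $\mu_1(\R_0)=1$. Choose compact sets $\K_i$ of vectors generic for $\mu_i$ under the flow, with $\mu_i(\K_i)>0.9$ and $\K_1\subset\R_0$. There is $T$ such that no lifts of $w_1\in\K_1$ and $w_2\in\K_2$ satisfy
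\begin{equation}\label{apart}
d(c_{w_1}(t),c_{w_2}(t))\le2R+1\qquad\text{for }|t|\le T .
\end{equation}
Otherwise a limit pair would lie on one orbit, by expansivity, and this orbit would be generic for both measures.

Choose compact sets $\Lambda_i$ of positive $\mu_i$-measure on which the forward and backward frequencies of visits to $\K_i$ converge uniformly. Take $v_i\in\supp(\mu_i|_{\Lambda_i})$ and $A_i=\Lambda_i\cap\bar B(v_i,\rho)$. Fix bridges in both directions, and let $k_i$ be the integer parts of their lengths. Choose $m_0\ge10(T+1)$ as in \eqref{freq}.

Use the notation of the proof of Proposition \ref{unique}, and suppose that $\ell'\ge\ell+k_1+m_0$. By Lemma \ref{coarse}, the translated segments of $v'$ and $v''$ stay within $2R+1$ of each other during $I$, except possibly within one unit of its ends. By \eqref{freq}, more than $0.6\,\#I$ integers $j\in I$ satisfy both $f^jv'\in\K_1$ and $f^{j-\ell-k_1}v''\in\K_2$. One of them is at distance at least $T+1$ from the ends of $I$. It gives a pair satisfying \eqref{apart}, which is impossible.

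The other initial type is symmetric. So for large $N$, the pair $(\G^N(A_1),\G^N(A_2))$ is readable with a constant independent of $N$. This again contradicts Lemma \ref{coarse} and Proposition \ref{lower}.

Finally, a hyperbolic MME gives full mass to $\R_0$ by Theorem \ref{ae}. If $\R_0$ has nonempty interior, then any MME gives it positive mass by the first part of the proof, and an MME exists by \cite{Ne}.
\end{proof}

\end{document}
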